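\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathsf T}
\newcommand{\Lens}{\mathbf{Lens}}
\newcommand{\DLens}{\mathbf{DLens}}
\newcommand{\SLens}{\mathbf{SLens}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Mfd}{\mathbf{Mfd}}
\newcommand{\PC}{\mathbb P\mathbf C}
\newcommand{\yon}{\mathsf y}
\newcommand{\ct}{\mathsf{cot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
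\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\dn}{{\downarrow}}

\title{Internalizing Dependent Lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spivak's \emph{lens internalization} is a lax monoidal functor $\Lens_\C\to\C$ on the lenses of a symmetric monoidal closed category $\C$. It treats interfaces whose inputs do not depend on their outputs. We extend it to \emph{dependent} lenses, where the output is a comonoid and the input is a comodule over it. The extension exists, for any monoidal monad of effects, as soon as $\C$ has finite limits and intersections of subobjects. In particular it exists when $\C$ is complete and well-powered.

Unlike the original theorem, this one needs a hypothesis. We construct a finitely complete $\C$, with a tensor product that preserves equalizers, in which an extension exists but no lax monoidal one does. Without equalizers there may be no extension at all.

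For manifolds we obtain an explicit semantics in polynomial functors for interfaces that are arbitrary submersions. It is initial among all extensions of Spivak's semantics, and no extension can accept a critical point as an input. The resulting configuration and phase dynamics also allow parameters in manifolds with connection, as Spivak conjectured.
\end{abstract}

\section{Introduction}

The inputs that an open system can accept often depend on its current output. The velocities available to a particle on a sphere depend on where it is, and the commands available to a motor depend on its charge. Such an interface is a family of input spaces indexed by the outputs, and maps between such families are called \emph{dependent lenses}.

Our aim is to extend the main technical result of Spivak's \emph{Compositional Dynamics in Learning and Mechanics} \cite{Spi26} to these interfaces, and to determine what the extension requires of the ambient category.

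\subsection{Motivation for dependent interfaces}

Let $\C$ be symmetric monoidal closed, let $\T$ be a monoidal monad on it, and let $z$ be a monoid with a compatible $\T$-algebra structure. A \emph{simple} interface $\binom cb$ has an output comonoid $b$ and an input object $c$. Spivak \cite[\S3.3]{Spi26} constructs a lax monoidal functor
\[
\Theta_z\colon\Lens^\T_\C\to\C,\qquad \binom cb\mapsto[c,z]\otimes b .
\]
Applied in the category $\Poly$ of polynomial functors, it turns smooth lenses with potentials into discrete dynamical systems.

A dependent interface replaces $c$ by a $b$-comodule $e$, the simple case being $e=b\otimes c$. In a cartesian category this is a map $e\to b$. The formula for $\Theta_z$ now has no direct meaning, since it would call for an internal hom taken fiber by fiber, and a closed category need not have one.

\subsection{From simple to dependent internalization}

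We write $\DLens^\T_\C$ for the category of dependent lenses (Definition~\ref{def.dlens}). It is defined for every $\C$ and $\T$, and it contains $\Lens^\T_\C$ as a full monoidal subcategory.

\begin{theorem*}[Proven as Theorems \ref{thm.main}, \ref{thm.noeq}, \ref{thm.noint} and Proposition \ref{prop.functor}]\leavevmode
\begin{enumerate}
\item If $\C$ has finite limits and intersections of subobjects, then $\Theta_z$ extends to a lax monoidal functor $\DLens^\T_\C\to\C$. It is symmetric if and only if $z$ is commutative.
\item If $\C$ has equalizers, then $\Theta_z$ extends to a functor $\DLens^\T_\C\to\C$.
\item Intersections cannot be omitted from \textup{(1)}, even if $\otimes$ preserves equalizers, $\T=\id$, and $z=I$.
\item Equalizers cannot be omitted from \textup{(2)}, even if $\T=\id$ and $z=I$.
\end{enumerate}
\end{theorem*}

The proof replaces the fiberwise hom by the category of \emph{tests} of $e$: comodules $X$ with a pairing $X\sq_be\to z$. We map all tests into an object built from the sections of $e$ and take the subobject they generate. No colimits are needed.

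We also prove the following.
\begin{itemize}
\item If $\C$ is locally presentable or $\C=\Poly$, there is an extension that is universal for tests. On interfaces having a terminal test it exists in every $\C$, which recovers Spivak's theorem (Theorem~\ref{thm.universal}).
\item Every submersion has a terminal test, given by an explicit polynomial (Theorem~\ref{thm.smooth}).
\item This polynomial gives the initial extension of Spivak's smooth semantics, and submersions are exactly the smooth maps for which an extension can accept every input (Theorem~\ref{thm.sharp}).
\item Both dynamics functors of \cite{Spi26} extend to submersion interfaces and manifold parameters (Corollary~\ref{cor.dynamics}).
\end{itemize}

\subsection{Relation to earlier work}

The result we build on most directly is \cite[\S3.3]{Spi26}. Lenses in a monoidal category and lenses of submersions appear in \cite{Spi19}, where the former are credited to Myers and to folklore. Dependent lenses defined by comodules and cotensor products are due to Vertechi \cite[\S3.2]{Ver22}, who assumes reflexive equalizers preserved by $\otimes$. We use the case where his base comonoid is the output, and we add a monad. Part (3) above shows that Vertechi's hypothesis does not suffice for internalization.

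Some special cases are familiar. If $\C$ is locally cartesian closed and $\T=\id$, one can evaluate the polynomial functor of $e\to b$ at $z$ \cite{GK13}. Fiberwise homs of comodules over a field are discussed in \cite{HM16}. The expression $[c,z]\otimes b$ also occurs in the description of optics in a closed category \cite{Ril18}. We know of no earlier extension of $\Theta_z$ to dependent lenses in general closed categories.

Several of our techniques are standard. Lemma~\ref{lem.families} is an Eilenberg--Watts argument, and the use of intersections comes from the special adjoint functor theorem. The productors in Theorem~\ref{thm.universal} follow the usual pattern for monoidal Kan extensions \cite{FP18}. Equation \eqref{eq.relation} is the relation that symplectic geometry attaches to a generating function. The geodesic step in Corollary~\ref{cor.dynamics} was proposed in \cite[\S6.3]{Spi26}, and its verification is routine.

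\subsection{Plan of the paper}

Section~\ref{sec.background} recalls $\Theta_z$ and $\Poly$. Section~\ref{sec.main} defines dependent lenses and constructs the extensions. Section~\ref{sec.obstructions} gives the two counterexamples. Section~\ref{sec.applications} treats manifolds and dynamics.

\section{Background}\label{sec.background}

Here we collect the notation and the facts that we take from the literature.

\subsection{Notational conventions}

Throughout, $(\C,I,\otimes,[-,-])$ is locally small and symmetric monoidal closed. We suppress associators, unitors, and symmetries that only rearrange factors. An object's name also denotes its identity. Comonoids $(b,\varepsilon,\delta)$ need not be cocommutative. A lax monoidal functor is \emph{normal} if its unitor is invertible, and its binary structure maps are its \emph{productors}.

We say that $\C$ \emph{has intersections} if every class of subobjects of an object has a wide pullback. This holds if $\C$ is complete and well-powered. It also holds if $\C$ is finitely complete and has no infinite strictly descending chain of subobjects.

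\subsection{Effects and simple lenses}

Fix a symmetric monoidal monad $\T$ on $\C$. Its Kleisli category $\K$ is symmetric monoidal. We write $u\kto v$ for its maps, and call the maps of $\C$ \emph{pure}. Fix also a \emph{$\T$-monoid}: a monoid $(z,1_z,m)$ with a $\T$-algebra structure $\alpha\colon\T z\to z$ that is a monoid homomorphism. For pure maps $h\colon v\to z$ and $h'\colon v'\to z$, and for $k\colon u\kto v$, put
\[
h\bullet k\coloneqq\alpha\circ\T h\circ k,\qquad h\cdot h'\coloneqq m\circ(h\otimes h').
\]
The axioms give $h\bullet k=h\circ k$ for pure $k$, and
\begin{equation}\label{eq.bullet}
h\bullet(k\circ k')=(h\bullet k)\bullet k',\qquad (h\cdot h')\bullet(k\otimes k')=(h\bullet k)\cdot(h'\bullet k').
\end{equation}

A map $\binom cb\to\binom{c'}{b'}$ in $\Lens^\T_\C$ is a comonoid homomorphism $f\colon b\to b'$ together with a map $f^-\colon b\otimes c'\kto c$. The functor $\Theta_z$ sends it to
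\begin{equation}\label{eq.theta}
[c,z]\otimes b\xrightarrow{\ \delta\ }([c,z]\otimes b)\otimes b\xrightarrow{\ \psi\otimes f\ }[c',z]\otimes b',
\end{equation}
where $\psi$ is the transpose of $\ev\bullet([c,z]\otimes f^-)$. Its unitor is $1_z$, and its productors come from the transposes of $\ev\cdot\ev$.\footnote{In \cite{Spi26} this functor is asserted to be symmetric for every $\T$-monoid. Its productor at the unit interface is $m$, so symmetry requires $z$ to be commutative. This holds in the smooth applications there.} An \emph{extension} of $\Theta_z$ is a functor whose restriction to $\Lens^\T_\C$ is isomorphic to $\Theta_z$. For a lax monoidal extension we ask that the isomorphism be monoidal.

\subsection{Polynomial functors}\label{sec.poly}

We refer to \cite{NS23} for the complete and cocomplete category $\Poly$. An object $p=\sum_{i\in p(1)}\yon^{p[i]}$ has \emph{positions} $i$ and \emph{directions} $p[i]$. A map acts forward on positions and backward on directions. The product $\otimes$ multiplies both position sets and direction sets, and its unit is $\yon$. The positions of $[p,q]$ are the maps $\varphi\colon p\to q$, and the directions at $\varphi$ are $\sum_iq[\varphi i]$. An equalizer is computed as an equalizer on positions and a coequalizer on directions, so $\otimes$ preserves equalizers.

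Unwinding definitions, a $\otimes$-comonoid $b$ is a polynomial with a monoid structure on each $b[j]$. A $b$-comodule $X$ is a polynomial with a function $\beta\colon X(1)\to b(1)$ and an action of $b[\beta i]$ on each $X[i]$. Comodule maps lie over $b(1)$ and are equivariant on directions.

\section{Dependent lenses and their internalization}\label{sec.main}

We first define dependent lenses and their tests. We then give two constructions of an extension, one by limits and one by colimits.

\subsection{The category of dependent lenses}

Let $(X,\rho)$ be a right $b$-comodule and $(e,\lambda)$ a left $b$-comodule in $\C$. Their \emph{cotensor product} $\iota\colon X\sq_be\to X\otimes e$ is the equalizer of $\rho\otimes e$ and $X\otimes\lambda$.

\begin{definition}
An \emph{interface} is a pair $x=(b,e)$ of a comonoid and a left comodule such that, for every right comodule $X$, this equalizer exists and is preserved by $w\otimes-$ and $\T(w\otimes-)$ for all $w\in\C$.
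\end{definition}

The condition says that $w\otimes\iota$ is an equalizer both in $\C$ and in $\K$. The pair being equalized is coreflexive. So every comodule qualifies when coreflexive equalizers exist and are preserved by $\otimes$ and $\T$. In any $\C$, the cofree comodule $b\otimes c$ qualifies, because $X\sq_b(b\otimes c)=X\otimes c$ is a split equalizer. We write $\binom cb$ for this interface, and $\bar c$ for $\binom cI$.

\begin{lemma}
If $(b,e)$ and $(b',e')$ are interfaces, so is $(b,e)\boxtimes(b',e')\coloneqq(b\otimes b',e\otimes e')$. Moreover,
\[
(X\otimes X')\sq_{b\otimes b'}(e\otimes e')=(X\sq_be)\otimes(X'\sq_{b'}e').
\]
\end{lemma}

\begin{proof}
A right $(b\otimes b')$-comodule $Y$ has commuting coactions of $b$ and $b'$. The object $Y\sq_be$ inherits the second, since $-\otimes b'$ preserves its defining equalizer. Consider a pure or Kleisli map into $w\otimes Y\otimes e\otimes e'$. It equalizes the pair for $b\otimes b'$ if and only if it equalizes the pairs for $b$ and for $b'$: apply counits in one direction, and compose the commuting coactions in the other.

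The condition for $b$ says that the map factors through $w\otimes(Y\sq_be)\otimes e'$. All tensor multiples of $\iota$ are monic in $\C$ and $\K$, so the condition for $b'$ then says that it factors through $w\otimes((Y\sq_be)\sq_{b'}e')$. This proves the first claim. Taking $Y=X\otimes X'$ gives the second.
\end{proof}

For a comonoid homomorphism $f\colon b\to b'$, let $f_*X$ denote $X$ with coaction $(X\otimes f)\rho$. The object $f_*b\sq_{b'}e'$ is a left $b$-comodule via $\delta$. In a cartesian category it is the pullback of $e'$ along $f$.

\begin{definition}\label{def.dlens}
A \emph{dependent lens} $(b,e)\to(b',e')$ is a comonoid homomorphism $f\colon b\to b'$ together with a map $\varphi\colon f_*b\sq_{b'}e'\kto e$ of left $b$-comodules in $\K$.
\end{definition}

Composition is easiest to define using another description of $\varphi$.

\begin{lemma}\label{lem.families}
For fixed $f$, the maps $\varphi$ above correspond bijectively to the families
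\[
\varphi_X\colon f_*X\sq_{b'}e'\kto X\sq_be
\]
that are natural in the right $b$-comodule $X$ and are \emph{strong}, meaning $\varphi_{w\otimes X}=w\otimes\varphi_X$.
\end{lemma}

\begin{proof}
The coaction $\rho\colon X\to X\otimes b$ is a comodule map, so it induces $\bar\rho\colon f_*X\sq e'\to X\otimes(f_*b\sq e')$. Given $\varphi$, the map $(X\otimes\varphi)\bar\rho$ equalizes $\rho\otimes e$ and $X\otimes\lambda$, by coassociativity of $\rho$ and colinearity of $\varphi$. So there is a unique $\varphi_X$ with
\begin{equation}\label{eq.family}
\iota\circ\varphi_X=(X\otimes\varphi)\circ\bar\rho .
\end{equation}
This formula shows that the family is natural and strong, and that $\varphi_b=\varphi$ under $b\sq_be=e$.

Conversely, given a natural strong family, put $\varphi\coloneqq\varphi_b$. Naturality at $\rho\colon X\to X\otimes b$, together with $\varphi_{X\otimes b}=X\otimes\varphi$, is exactly \eqref{eq.family}. Its case $X=b$ says that $\varphi$ is colinear.
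\end{proof}

We compose $(f,\varphi)$ and $(g,\psi)$ to the lens with forward map $gf$ and family $\varphi_X\circ\psi_{f_*X}$. This defines a category $\DLens^\T_\C$. We tensor lenses by tensoring both components, and \eqref{eq.family} gives
\begin{equation}\label{eq.tensor}
(\varphi\otimes\psi)_{X\otimes Y}=\varphi_X\otimes\psi_Y .
\end{equation}
A family is determined by its value at the output comonoid, so \eqref{eq.tensor} shows that $\boxtimes$ is a functor. Its associators, unitors, and symmetries are induced by those of $\C$, and their naturality and coherence are inherited from $\K$.

Colinear maps $b\otimes c'\kto b\otimes c$ correspond to arbitrary maps $f^-\colon b\otimes c'\kto c$, and the associated family is $(X\otimes f^-)(\rho\otimes c')$. Composing two such families gives the usual composite of simple lenses. Hence $\Lens^\T_\C$ is a full symmetric monoidal subcategory of $\DLens^\T_\C$.

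\subsection{Tests}

\begin{definition}
A \emph{test} of an interface $x=(b,e)$ is a pair $t=(X,h)$ of a right $b$-comodule and a pure map $h\colon X\sq_be\to z$. A map of tests is a comodule map commuting with the maps $h$.
\end{definition}

Tests can be pushed forward along a lens $\ell=(f,\varphi)$, and they can be multiplied:
\[
\ell_*(X,h)\coloneqq(f_*X,\;h\bullet\varphi_X),\qquad (X,h)\boxtimes(X',h')\coloneqq(X\otimes X',\;h\cdot h').
\]
Both operations are functorial in the tests. By \eqref{eq.bullet} and \eqref{eq.tensor},
\begin{equation}\label{eq.push}
(\ell'\circ\ell)_*t=\ell'_*\ell_*t,\qquad(\ell\boxtimes\ell')_*(t\boxtimes t')=\ell_*t\boxtimes\ell'_*t' .
\end{equation}

\begin{example}\label{ex.simple}
For $\binom cb$, a map $h\colon X\otimes c\to z$ amounts to a map $X\to[c,z]$, hence to a comodule map $X\to[c,z]\otimes b$. So $\Theta_z\binom cb$ carries a terminal test. Push it along a simple lens and map the result to the terminal test of the codomain: this map is \eqref{eq.theta}. In the same way, the product of two terminal tests is classified by the productor of $\Theta_z$.
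\end{example}

\begin{lemma}\label{lem.receiver}
Let $\mathcal D\subseteq\DLens^\T_\C$ be a full monoidal subcategory containing the simple interfaces, and let $F\colon\mathcal D\to\C$ be a functor. Suppose that each $F(x)$ has a jointly epic cocone $\gamma_t\colon X\to F(x)$, indexed by the tests $t=(X,h)$ of $x$, such that:
\begin{enumerate}
\item $F(\ell)\circ\gamma_t=\gamma_{\ell_*t}$;
\item $\gamma_t$ is invertible when $t$ is the terminal test of a simple interface;
\item there are maps $\mu\colon F(x)\otimes F(x')\to F(x\boxtimes x')$ with $\mu\circ(\gamma_t\otimes\gamma_{t'})=\gamma_{t\boxtimes t'}$.
\end{enumerate}
Then $F$ is a lax monoidal extension of $\Theta_z$. It is symmetric if and only if $z$ is commutative, and normal if and only if $1_z$ is invertible.
\end{lemma}

\begin{proof}
The unitor is $\gamma$ at the test $(I,1_z)$ of $\bar I$. Since $\C$ is closed, tensor products of jointly epic families are jointly epic. So we may check each axiom after precomposing with tensor products of maps $\gamma_t$. Naturality of $\mu$ then becomes \eqref{eq.push}. Associativity and unitality become the monoid laws for $h\cdot h'$, and symmetry follows if $z$ is commutative. By (2) and Example~\ref{ex.simple}, $F$ extends $\Theta_z$ monoidally. In particular $F(\bar I)\cong z$ as a monoid, which gives the remaining assertions.
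\end{proof}

\subsection{Dependent lens internalization}

Suppose $\C$ has equalizers. A lens $(b,e)\to\bar w$ is a colinear map $b\otimes w\kto e$. Both sides of the colinearity equation are natural in $w\in\C$. By the Yoneda lemma they come from two maps $[b,\T e]\rightrightarrows[b,\T(b\otimes e)]$, whose equalizer we call the \emph{object of sections} $\Gamma(b,e)$. Thus
\begin{equation}\label{eq.sections}
\DLens^\T_\C(x,\bar w)\cong\C(w,\Gamma x),
\end{equation}
and $\Gamma$ is a contravariant functor of $x$.

\begin{theorem}[Dependent lens internalization]\label{thm.main}
If $\C$ has finite limits and intersections, then $\Theta_z$ has a lax monoidal extension $F\colon\DLens^\T_\C\to\C$. It is symmetric if and only if $z$ is commutative, and normal if and only if $1_z$ is invertible.
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem.receiver}.

\emph{Step 1: an ambient functor.} For $x=(b,e)$ put
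\[
Sx\coloneqq\Gamma(\bar z\boxtimes x\boxtimes\bar z),\qquad Rx\coloneqq[Sx,z]\otimes b .
\]
Then $R$ is a functor, with $R\ell=[S\ell,z]\otimes f$ for $\ell=(f,\varphi)$. By \eqref{eq.sections} and Lemma~\ref{lem.families}, there is a universal natural strong family
\[
\sigma_X\colon X\otimes Sx\kto z\otimes(X\sq e)\otimes z .
\]
For a test $t=(X,h)$, let $\langle t\rangle\coloneqq(z\cdot h\cdot z)\bullet\sigma_X\colon X\otimes Sx\to z$. Define $\gamma_t\colon X\to Rx$ to be $\rho$ followed by the tensor product of $b$ with the transpose of $\langle t\rangle$. These maps form a cocone, by naturality of $\sigma$. The map $S\ell$ is characterized by
\[
\sigma_X\circ(X\otimes S\ell)=(z\otimes\varphi_X\otimes z)\circ\sigma_{f_*X}.
\]
By \eqref{eq.bullet} we get $\langle t\rangle\circ(X\otimes S\ell)=\langle\ell_*t\rangle$, and hence $R\ell\circ\gamma_t=\gamma_{\ell_*t}$.

If $x=\binom cb$, inserting two units gives a family $X\otimes c\to z\otimes X\otimes c\otimes z$. It is classified by a map $u\colon c\to Sx$ satisfying $\langle t\rangle\circ(X\otimes u)=h$. So at the terminal test, $[u,z]\otimes b$ is a retraction of $\gamma_t$.

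\emph{Step 2: tests act on $R$.} Let $x'=(b',e')$ and $x''\coloneqq x\boxtimes x'$. Fix a test $t=(X,h)$ of $x$. The composites
\[
X'\otimes X\otimes Sx''\overset{\sigma_{X\otimes X'}}{\kto}z\otimes(X\sq e)\otimes(X'\sq e')\otimes z\xrightarrow{(z\cdot h)\otimes\id}z\otimes(X'\sq e')\otimes z
\]
form a natural strong family in the $b'$-comodule $X'$. It is classified by a pure map $\kappa_t\colon X\otimes Sx''\to Sx'$. By associativity of $z$, every test $t'$ of $x'$ satisfies
\[
\langle t'\rangle\circ(X'\otimes\kappa_t)=\langle t\boxtimes t'\rangle .
\]
Precomposition with $\kappa_t$ gives a map $X\otimes[Sx',z]\to[Sx'',z]$. Applying first the coaction of $X$ and then this map, we obtain
\begin{equation}\label{eq.left}
\mu_t\colon X\otimes Rx'\to Rx''\qquad\text{with}\qquad\mu_t\circ(X\otimes\gamma_{t'})=\gamma_{t\boxtimes t'} .
\end{equation}
Multiplying $h'$ into the right-hand copy of $z$ instead gives, for each $t'$,
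\begin{equation}\label{eq.right}
\mu^{t'}\colon Rx\otimes X'\to Rx''\qquad\text{with}\qquad\mu^{t'}\circ(\gamma_t\otimes X')=\gamma_{t\boxtimes t'} .
\end{equation}

\emph{Step 3: the subfunctor generated by tests.} Let $Fx$ be the intersection of all subobjects of $Rx$ through which every $\gamma_t$ factors. We keep the name $\gamma_t$ for the maps into $Fx$. Taking a pullback and using minimality proves the following.
\begin{quote}
$(*)$\quad If $g\colon Fx\to Y$ is a map and every $g\gamma_t$ factors through a subobject $Y_0\subseteq Y$, then so does $g$.
\end{quote}
Applied to equalizers, $(*)$ shows that the $\gamma_t$ are jointly epic. Applied to $R\ell$, it shows that $F$ is a subfunctor of $R$, so condition (1) of the lemma holds. For a simple interface, every $\gamma_t$ factors through the one at the terminal test, which is monic by Step 1. This gives condition (2).

\emph{Step 4: productors.} For each test $t$ of $x$ there are two maps
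\[
[Fx,Rx'']\times Rx'\rightrightarrows[X,Rx''].
\]
One restricts the first coordinate along $\gamma_t$. The other applies the transpose of $\mu_t$ to the second coordinate. Let $Z$ be the intersection of all their equalizers.

The projection $Z\to Rx'$ is monic. Indeed, two maps $w\to Z$ with the same second coordinate give maps $Fx\otimes w\to Rx''$ that agree after each $\gamma_t\otimes w$, and this family is jointly epic.

For each $t'$, restrict $\mu^{t'}$ to $Fx$, transpose it, and pair it with $\gamma_{t'}$. By \eqref{eq.left} and \eqref{eq.right} this gives a map $X'\to Z$ lifting $\gamma_{t'}$. Hence the subobject $Z$ of $Rx'$ contains $Fx'$. The first projection of $Z$ now yields
\[
\mu\colon Fx\otimes Fx'\to Rx''\qquad\text{with}\qquad\mu\circ(\gamma_t\otimes\gamma_{t'})=\gamma_{t\boxtimes t'} .
\]

It remains to see that $\mu$ lands in $Fx''$. For fixed $t'$, apply $(*)$ to the transpose $Fx\to[X',Rx'']$ and the subobject $[X',Fx'']$. Thus each $\mu\circ(Fx\otimes\gamma_{t'})$ lands in $Fx''$. Now apply $(*)$ to $Fx'\to[Fx,Rx'']$ and the subobject $[Fx,Fx'']$. This proves condition (3).
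\end{proof}

If we do not ask for productors, equalizers are enough.

\begin{proposition}\label{prop.functor}
If $\C$ has equalizers, then $\Theta_z$ extends to a functor $\DLens^\T_\C\to\C$.
\end{proposition}

\begin{proof}
For $x=(b,e)$, a lens $x\to\binom w{b'}$ amounts to a homomorphism $b\to b'$ and a pure map $w\to\Gamma x$, as in \eqref{eq.sections}. Put $Wx\coloneqq\binom{\Gamma x}b$. For $\ell=(f,\varphi)$, let $W\ell$ be the simple lens $(f,\varepsilon\otimes\Gamma\ell)$. The pair of identities then defines a natural lens $\eta_x\colon x\to Wx$. Define the extension at $x$ to be the equalizer of
\[
\Theta_z(W\eta_x),\ \Theta_z(\eta_{Wx})\colon\Theta_z(Wx)\rightrightarrows\Theta_z(WWx).
\]
This is functorial in $x$. If $x=\binom cb$, its identity lens corresponds to a map $u\colon c\to\Gamma x$, and $r\coloneqq(\id,\varepsilon\otimes u)$ is a retraction of $\eta_x$. Since $Wr\circ W\eta_x=\id$ and $Wr\circ\eta_{Wx}=\eta_x\circ r$, the diagram $x\to Wx\rightrightarrows WWx$ is a split equalizer of simple interfaces. It is preserved by $\Theta_z$, so we recover $\Theta_z(x)$, naturally in $x$.
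\end{proof}

\subsection{The universal extension}

Let $\widehat\Theta_z(x)$ denote the colimit of the diagram $(X,h)\mapsto X$ on the tests of $x$, when this large colimit exists. If $x$ has a terminal test, then $\widehat\Theta_z(x)$ is its underlying object.

\begin{theorem}\label{thm.universal}
Let $\mathcal D\subseteq\DLens^\T_\C$ be a full monoidal subcategory that contains the simple interfaces and on which these colimits exist. Then $\widehat\Theta_z$ is a lax monoidal extension of $\Theta_z$ to $\mathcal D$, symmetric if and only if $z$ is commutative. It is initial among functors $\mathcal D\to\C$ equipped with cocones satisfying $F(\ell)\gamma_t=\gamma_{\ell_*t}$.

If $\C$ is locally presentable or $\C=\Poly$, one may take $\mathcal D=\DLens^\T_\C$.
\end{theorem}

\begin{proof}
The cocones $\gamma_{\ell_*t}$ define $\widehat\Theta_z$ on lenses, and initiality is the universal property of the colimits. Since $\otimes$ preserves colimits in each variable, the maps $\gamma_{t\boxtimes t'}$ induce productors. Now apply Lemma~\ref{lem.receiver}.

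For existence we use Day's theorem \cite{Day87}: a cocomplete, co-well-powered category with a generating set is \emph{total}, meaning that its Yoneda embedding has a left adjoint. Locally presentable categories satisfy these hypotheses \cite[Ch.~1]{AR94}. So does $\Poly$. The object $\yon^2$ is a generator. Mapping into $2$ and $\yon+1$ shows that an epimorphism $p\to q$ is surjective on positions and embeds each $q[j]$ in the product of the $p[i]$ above it, so $p$ has only a set of quotients.

For $w\in\C$, let $H(w)$ be the collection of connected components of the category of tests $(X,h)$ equipped with a map $w\to X$. Cocones with vertex $Y$ are natural transformations $H\to\C(-,Y)$. By totality, it suffices to show that each $H(w)$ is a set. This holds if there is a set of comodules $X_i$ such that every map from $w$ to a comodule $X$ factors through a comodule map $X_i\to X$. Indeed, $h$ can be restricted along that map, so each component is represented on some $X_i$.

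In the locally presentable case, the forgetful functor from comodules is an accessible functor between accessible categories, so it satisfies this solution set condition \cite[Ch.~2]{AR94}. In $\Poly$, given $u\colon w\to X$, put $G_i\coloneqq b[\beta(ui)]$. Let $X'$ have positions $w(1)$, and let its directions at $i$ be the coinduced $G_i$-set $w[i]^{G_i}$. Then $u$ factors through a comodule map $X'\to X$, and $X'$ depends only on a function $w(1)\to b(1)$.
\end{proof}

\section{Obstructions to internalization}\label{sec.obstructions}

We now show that the hypotheses of Proposition~\ref{prop.functor} and Theorem~\ref{thm.main} cannot be removed. In this section $\T=\id$, $z=I$, and $\Theta\coloneqq\Theta_I$.

\subsection{Without equalizers}

\begin{theorem}\label{thm.noeq}
There is a symmetric monoidal closed category $\C$ for which no functor $\DLens_\C\to\C$ extends $\Theta$.
\end{theorem}

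\begin{proof}
Let $\C\subseteq\Poly$ be the full subcategory of polynomials that have at least one position, and at least one direction at every position. By Section~\ref{sec.poly} it contains $\yon$ and is closed under $\otimes$ and $[-,-]$. Let $G\coloneqq\zz/2$ and $b\coloneqq\yon^G$, and let $e\coloneqq\yon$ with the trivial action. The cotensor products $X\sq_be=\sum_i\yon^{X[i]/G}$ lie in $\C$, so $x=(b,e)$ is an interface.

Consider lenses whose forward map is $\id_b$. There is exactly one such lens $g\colon\binom\yon b\to x$, because there is exactly one map $\yon\to\yon^G$ and it is colinear. Let $a$ be the endomorphism of $\binom\yon b$ whose backward map $b\to\yon$ selects $1\in G$. Then $ga=g$, and $\Theta(a)\colon\yon^G\to\yon^G$ acts on directions by adding $1$.

For an extension $F$, the map $F(g)\colon\yon^G\to F(x)$ must therefore pull every direction back to a fixed point of this translation. There are no fixed points, so $F(x)$ has a position with no directions. This contradicts $F(x)\in\C$.
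\end{proof}

\subsection{Without intersections}

\begin{theorem}\label{thm.noint}
There is a finitely complete symmetric monoidal closed category $\C$, in which $\otimes$ preserves equalizers, such that $\Theta$ has no lax monoidal extension to $\DLens_\C$. In fact, for every extension $F$ there are interfaces $x,x'$ admitting no map $F(x)\otimes F(x')\to F(x\boxtimes x')$.
\end{theorem}

We use sets whose elements carry weights in a quantale, as in \cite{Gog67}. The tests of one interface will have unbounded weights, which forces $F$ to contain a very heavy element. We arrange that two such elements cannot be multiplied.

\paragraph{The weights.}
Give the additive monoid $\zz\times\nn$ the reversed product order, so that $(k,d)\le(k',d')$ when $k\ge k'$ and $d\ge d'$. Let $V$ be obtained by adjoining a bottom $o$ and a top $\tau$. We call the other elements \emph{finite}. We write $V$ multiplicatively, with unit $1=(0,0)$, and set $op=o$ for all $p$ and $\tau p=\tau$ for $p\ne o$. A meet of finite elements is their coordinatewise maximum if that exists, and is $o$ otherwise. The monoid $V$ has residuals:
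\[
[(k,d),(k',d')]=\bigl(k'-k,\ \max(0,d'-d)\bigr),\qquad[o,p]=[p,\tau]=\tau,
\]
and $[p,q]=o$ in all remaining cases. In particular $[p,q]$ is finite only if $p$ and $q$ are.

Let $V_0\coloneqq(\zz\times\{0\})\cup\{\tau\}$, an up-set of $V$. Define an up-set of $V^2$ by
\[
\mathcal U\coloneqq\{(p,q)\mid p=o\Rightarrow q\in V_0,\ \text{and}\ q=o\Rightarrow p\in V_0\}.
\]
Form the commutative monoid $M\coloneqq V^2\sqcup sV^2\sqcup\{0,\infty\}$, where $s^2=0$, the element $\infty$ absorbs everything, and $0$ absorbs everything except $\infty$. Order it with $0$ least and $\infty$ greatest, with the product order on each of $V^2$ and $sV^2$, and with the further relations
\[
su\le v\iff[u,v]\in\mathcal U\qquad(u,v\in V^2).
\]
The order is transitive because $\mathcal U$ is an up-set. Multiplication is monotone because $[u,v]\le[uw,vw]$ and $s^2=0$. Put $\epsilon\coloneqq(1,1)\in V$. Then
\begin{equation}\label{eq.s}
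s\le(\epsilon^i,\epsilon^j)\quad\text{for all }i,j\in\nn,\qquad\text{but}\qquad s(\tau,\tau)\not\le1,
\end{equation}
the latter because $(o,o)\notin\mathcal U$.

Let $\mathbb W$ be the commutative quantale of down-sets of $M$. Its product is $\dn(XY)$, its residual is $[X,Y]=\{m\mid mX\subseteq Y\}$, its bottom is $\emptyset$, and its top is $\top\coloneqq M$. There are two embeddings $j_1,j_2\colon V\to\mathbb W$ of ordered monoids, given by $j_1p\coloneqq\dn(p,1)$ and $j_2p\coloneqq\dn(1,p)$.

\begin{lemma}\label{lem.meets}
The maps $j_1,j_2$ preserve residuals. They preserve the meet of any nonempty family on whose finite members $k-d$ is bounded above.
\end{lemma}

\begin{proof}
For $u,v,w\in V^2$ we have $suv\le w$ if and only if $[uv,w]=[u,[v,w]]$ lies in $\mathcal U$, that is, if and only if $su\le[v,w]$. The same equivalence for elements of $M$ outside $sV^2$ is clear. So $[\dn v,\dn w]=\dn[v,w]$, which proves the first claim.

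For the second we treat $j_1$. Let $p=\bigwedge p_i$, where $k-d\le c$ on the finite $p_i$. The only point to check is that if $s(m,m')\le(p_i,1)$ for all $i$, then $s(m,m')\le(p,1)$. If $m'\ne\tau$, then $[m',1]\in V_0$ and the conclusion holds for any $p$.

If $m'=\tau$, then $[m',1]=o$. The hypothesis says that every $[m,p_i]$ lies in $V_0$, and we need the same for $[m,p]=\bigwedge[m,p_i]$. Whenever $[m,p_i]\ne\tau$, both $m$ and $p_i$ are finite and $d(p_i)\le d(m)$, so $k(p_i)\le d(m)+c$. Thus the first coordinates of these $[m,p_i]$ are bounded above, and the meet lies in $V_0$.
\end{proof}

\paragraph{Two subcategories of weighted sets.}
A \emph{weighted set} is a set $A$ with a function $|{-}|\colon A\to\mathbb W$. Maps are functions that do not decrease weights. This category is symmetric monoidal closed and finitely complete:
\begin{itemize}
\item $A\otimes B$ is the set $A\times B$ with weights $|a|\,|b|$, and the categorical product has weights $|a|\wedge|b|$;
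\item $[A,B]$ is the set of all functions $f$, with weights $\bigwedge_a[|a|,|fa|]$;
\item equalizers are subsets with the restricted weights, so $\otimes$ preserves them.
\end{itemize}

Fix $n\in\{1,2\}$ and identify $V$ with $j_nV$. Let $\G_n$ be the full subcategory of weighted sets whose weights all lie in one of the following:
\[
\text{(a) }\ \{(k,d):|k-d|\le c\}\cup\{o,\emptyset\}\ \text{ for some }c;\qquad
\text{(b) }\ \{o,\tau,\emptyset\};\qquad
\text{(c) }\ \{\top,\emptyset\}.
\]

\begin{lemma}
The category $\G_n$ contains $I$ and is closed under $\otimes$, $[-,-]$, and finite limits.
\end{lemma}

\begin{proof}
Each type is closed under subsets, and the terminal object has type (c). The tensor product of two objects has the later of their types in the list, and their product has the earlier. For products we use that $j_n$ preserves binary meets.

Consider $[A,B]$. If $A$ or $B$ has type (c), then every term $[|a|,|fa|]$ is $\top$ or $\emptyset$, so $[A,B]$ has type (c).

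Otherwise $\top$ is not a weight of $A$ or $B$, and some weight of $A$ lies in $V$. Elements of $A$ with weight $\emptyset$ contribute $\top$ and may be ignored. If $f$ sends any other element to weight $\emptyset$, then $|f|=\emptyset$. In the remaining cases $|f|$ is the meet of a nonempty family in $V$. Choose $c$ bounding $|k-d|$ on the finite weights of $A$ and $B$. The finite members of the family satisfy $k-d\le2c$, so by Lemma~\ref{lem.meets} the meet is computed in $V$.

If $A$ or $B$ has type (b), every member is $o$ or $\tau$, so $[A,B]$ has type (b). If neither does, both have type (a), and $A$ has a finite weight $(k_0,d_0)$. Then $|f|\ne\tau$. Suppose $|f|=(k,d)$ is finite. Let $\Delta k$ and $\Delta d$ be the differences of the coordinates of $|fa|$ and $|a|$, as $a$ ranges over the elements of finite weight. Then
\[
k=\max\Delta k,\qquad d=\max(0,\max\Delta d).
\]
We have $|\Delta k-\Delta d|\le2c$ and $\max\Delta d\ge-d_0$, so $|k-d|\le2c+d_0$. Hence $[A,B]$ has type (a).
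\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.noint}]
Let $\C$ be the category of arrays $(A_{\alpha\beta})_{\alpha\in\rr,\,\beta\in\nn}$ of weighted sets such that:
\begin{itemize}
\item in each row $\alpha$, all but finitely many entries lie in $\G_1$;
\item in each column $\beta$, all but finitely many entries lie in $\G_2$.
\end{itemize}
Maps are arbitrary arrays of maps. By the previous lemma, $\C$ is symmetric monoidal closed and finitely complete, with all structure computed entrywise. In particular $\otimes$ preserves equalizers.

Let $b$ be $\nn$ with unit weights and the diagonal comultiplication. Let $e_n$ be $\nn$ with $|i|=j_n\epsilon^i$ and the diagonal coaction. Both $b$ and $e_n$ lie in $\G_n$. Let $x_\alpha$ be the interface of $\C$ that is $(b,e_1)$ along row $\alpha$ and the unit interface elsewhere. Let $x'_\beta$ be $(b,e_2)$ along column $\beta$ and the unit interface elsewhere.

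Suppose $F$ extends $\Theta$. For each $\beta$, the entry $F(x'_\beta)_{\alpha\beta}$ lies in $\G_2$ for all but finitely many $\alpha$. Since $\rr$ is uncountable, we may fix an $\alpha$ for which this holds for every $\beta$. Then we may fix a $\beta$ such that $F(x_\alpha)_{\alpha\beta}\in\G_1$. Write
\[
Y\coloneqq F(x_\alpha)_{\alpha\beta}\in\G_1,\qquad Y'\coloneqq F(x'_\beta)_{\alpha\beta}\in\G_2 .
\]

For $i\in\nn$, let $c_i$ be a point of weight $j_1\epsilon^i$. The point $i\colon I\to b$ has fiber $I\sq_be_1=c_i$, so it gives a lens $\bar c_i\to(b,e_1)$. Place this lens along row $\alpha$, with identities elsewhere, and apply $F$. We obtain a map $[c_i,I]\to Y$. So for every $i$, the set $Y$ has an element of weight at least $j_1(-i,0)$. Finite weights of type (a) satisfy $k\ge-c$, so $Y$ is not of type (a). Hence $Y$ has an element of weight $j_1\tau$ or $\top$. In the same way, $Y'$ has an element of weight $j_2\tau$ or $\top$.

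Let $c\in\C$ be a point of weight $\dn s$ at the entry $(\alpha,\beta)$, and empty elsewhere. By the first half of \eqref{eq.s}, the identity of $\nn\times\nn$ is a comodule map $b\otimes b\otimes c_{\alpha\beta}\to e_1\otimes e_2$. This defines a lens $x_\alpha\boxtimes x'_\beta\to\bar c$, and hence a map $F(x_\alpha\boxtimes x'_\beta)\to[c,I]$.

A map $F(x_\alpha)\otimes F(x'_\beta)\to F(x_\alpha\boxtimes x'_\beta)$ would therefore give a map $Y\otimes Y'\to[c_{\alpha\beta},I]$. Comparing weights yields $s(\tau,\tau)\le1$, which contradicts the second half of \eqref{eq.s}.
\end{proof}

\section{Applications}\label{sec.applications}

We now return to the smooth setting of \cite{Spi26}. The strong monoidal functor $\ct\colon\Mfd\to\Poly$ is given by $\ct(M)=\sum_{m\in M}\yon^{T^*_mM}$. We take $\T\coloneqq\ct(\rr)\otimes-$ and $z\coloneqq\yon$, with the algebra structure that selects the constant covector $+1$. Every comodule in $\Poly$ is then an interface. We write $\Omega(M)$ for the set of all covector fields on $M$, continuous or not.

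\subsection{Submersions as interfaces}

Let $\SLens^\rr$ be the following symmetric monoidal category. Its objects are submersions $\pi\colon E\to B$, not necessarily surjective, and they are tensored by taking products. A map $\pi\to\pi'$ is a triple of smooth maps
\[
f\colon B\to B',\qquad\varphi\colon N\to E\ \text{ over }B,\qquad U\colon N\to\rr,
\]
where $N\coloneqq B\times_{B'}E'$ has projections $p\colon N\to B$ and $q\colon N\to E'$. Under composition and tensor product, the potentials $U$ are pulled back and added.

The trivial bundles $\binom MB\coloneqq(B\times M\to B)$ span the category of smooth lenses with potentials used in \cite{Spi26}. Its semantics there is $\Theta_z$ applied after $\ct$. We denote it by $\Theta$, so that
\[
\Theta\binom MB=\sum_{x\in B}\ \sum_{\omega\in\Omega(M)}\yon^{T^*_xB\times M}.
\]

\begin{theorem}\label{thm.smooth}
The functor $\Theta$ has a normal lax symmetric monoidal extension $P\colon\SLens^\rr\to\Poly$, given by
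\[
P(\pi)=\sum_{x\in B}\ \sum_{\omega\in\Omega(E_x)}\yon^{\{(v,\eta)\ \mid\ v\in E_x,\ \eta\in T^*_vE,\ \eta|_{E_x}=\omega(v)\}} .
\]
The map $P(f,\varphi,U)$ sends the position $(x,\omega)$ to $\bigl(fx,\ \varphi(x,-)^*\omega+dU(x,-)\bigr)$. It pulls a direction $(v',\eta')$ back to the unique direction $(v,\eta)$ such that $v=\varphi(x,v')$ and
\begin{equation}\label{eq.relation}
\varphi^*\eta+dU=q^*\eta'\qquad\text{in }T^*_{(x,v')}N .
\end{equation}
\end{theorem}

\begin{proof}
The graph of $\pi$ makes $\ct E$ a $\ct B$-comodule, in which $\xi\in T^*_xB$ acts on $T^*_vE$ by adding $\pi^*\xi$. For a right comodule $X$, the positions of $X\sq\ct E$ are the pairs $(i,v)$ with $\beta i=\pi v$. The directions there are the classes $[s,\eta]$ of $X[i]\times T^*_vE$ under the relation $[s+\xi,\eta]=[s,\eta+\pi^*\xi]$.

Since $\pi'$ is a submersion, $T^*_{(x,v')}N$ is the pushout of $T^*_xB$ and $T^*_{v'}E'$ over $T^*_{fx}B'$. Hence $f_*\ct B\sq\ct E'=\ct N$. So $\ct(U,\varphi)\colon\ct N\to\ct\rr\otimes\ct E$ defines a dependent lens. Its family acts on directions by
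\[
(r,[s,\eta])\mapsto[s,\varphi^*\eta+r\,dU]\qquad(r\in\rr).
\]
By the chain rule, this gives a strong symmetric monoidal functor $\SLens^\rr\to\DLens^\T_\Poly$. We compose it with $\widehat\Theta_z$ from Theorem~\ref{thm.universal}, and compute the result by finding a terminal test.

A test $(X,h)$ of $(\ct B,\ct E)$ chooses a class $h(i,v)=[s,\eta]$ for each position $(i,v)$. Put $x=\beta i$. Because $\pi$ is a submersion, the sequence
\[
0\to T^*_xB\xrightarrow{\pi^*}T^*_vE\to T^*_vE_x\to0
\]
is exact. So the class determines $\omega_i(v)\coloneqq\eta|_{E_x}$. For each lift $\eta$ of $\omega_i(v)$ there is a unique $u_i(v,\eta)\in X[i]$ with $h(i,v)=[u_i(v,\eta),\eta]$, and
\[
u_i(v,\eta-\pi^*\xi)=u_i(v,\eta)+\xi .
\]
Conversely, any $\omega_i$ and $u_i$ satisfying this equation determine $h$. Such data is exactly a comodule map $X\to P(\pi)$, where $\xi$ acts on the directions of $P(\pi)$ by subtracting $\pi^*\xi$. The correspondence is natural in $X$. Hence $P(\pi)$ carries the terminal test, with $h((x,\omega),v)=[(v,\eta),\eta]$.

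Pushing this test along $(f,\varphi,U)$ gives the classes $[(v,\eta),\varphi^*\eta+dU]$ with $v=\varphi(x,v')$. Restricting to the fiber of $N$ over $x$ gives the stated formula on positions. On directions, we must choose the representative whose second entry is $q^*\eta'$. This is \eqref{eq.relation}.
\end{proof}

No connection or local trivialization enters these formulas. For a trivial bundle, the direction $(\xi,m)$ of $\Theta\binom MB$ corresponds to the covector $\eta=(-\xi,\omega(m))$. Equation \eqref{eq.relation} then becomes the three-term backward pass of \cite[\S6.5]{Spi26}.

\begin{example}
Let $E=\{(x,u)\in\rr^2\mid u^2<x\}$ and $\pi(x,u)=x$. This models a motor whose available commands $u$ shrink with its charge $x$. The polynomial $P(\pi)$ has directions over $x>0$ and none over $x\le0$. It is therefore not isomorphic to any $\Theta\binom MB$.
\end{example}

\subsection{The universal property and the exact range}

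Let $\pi\colon E\to B$ be any smooth map. We regard maps over $B$ as lenses in the opposite direction, with identity forward map and zero potential. The graph $E\to B\times E$ gives a lens $g_\pi\colon\binom EB\to\pi$. For a functor $F$ extending $\Theta$, the map $F(g_\pi)$ records which input $v\in E$ each direction of $F(\pi)$ delivers.

\begin{theorem}\label{thm.sharp}\leavevmode
\begin{enumerate}
\item Let $F$ be a functor to $\Poly$ on a full subcategory of $(\Mfd/B)^{\mathrm{op}}$ containing $\pi$ and the trivial bundles, and suppose $F$ agrees with $\Theta$ on the latter. Then at each position $(x,\omega)$, the map $F(g_\pi)$ pulls every direction back to a pair $(\xi,v)$ in which $v\in E_x$ is a regular point of $\pi$. If $\pi$ is a submersion and $F=P$, all such pairs occur.
\item For every extension $F\colon\SLens^\rr\to\Poly$ of $\Theta$, there is a unique natural transformation $P\Rightarrow F$ that restricts to the given isomorphism on trivial bundles.
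\end{enumerate}
\end{theorem}

\begin{proof}
Define lenses $a_1,a_2\colon\binom{B\times E}B\to\binom EB$ by the backward maps $(x,v)\mapsto(x,v)$ and $(x,v)\mapsto(\pi v,v)$. Then $g_\pi a_1=g_\pi a_2$. Let $k$ be any map out of $\Theta\binom EB$ that coequalizes $\Theta a_1$ and $\Theta a_2$.

Fix $x\in B$. Suppose $\omega_1,\omega_2\in\Omega(E)$ satisfy $\omega_2(v)=\omega_1(v)+\pi^*\zeta(v)$ for all $v\in E_x$, for some function $\zeta\colon E_x\to T^*_xB$. Define $\Xi\in\Omega(B\times E)$ by
\[
\begin{aligned}
\Xi(x,v)&=(\zeta(v),\omega_1(v))&&\text{for }v\in E_x,\\
\Xi(x,v)&=(0,\omega_1(v)),\quad\Xi(\pi v,v)=(0,\omega_2(v))&&\text{for }v\notin E_x,
\end{aligned}
\]
and let it vanish elsewhere. Then $\Theta a_i$ sends $(x,\Xi)$ to $(x,\omega_i)$, so $k(x,\omega_1)=k(x,\omega_2)$. Take a direction at this common position, and let $(\xi_i,v_i)$ be its pullback to $(x,\omega_i)$. Pulling back further to $(x,\Xi)$, and writing $\Xi_B$ for the first component of $\Xi$, we find
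\[
\bigl(\xi_1+\Xi_B(x,v_1),\ (x,v_1)\bigr)=\bigl(\xi_2,\ (\pi v_2,v_2)\bigr).
\]
Therefore
\begin{equation}\label{eq.descent}
v_1=v_2\in E_x\qquad\text{and}\qquad\xi_2=\xi_1+\zeta(v_1).
\end{equation}

(1) Take $k=F(g_\pi)$ and $\omega_1=\omega_2$, so that $\xi_1=\xi_2$. With $\zeta=0$ we get $v\coloneqq v_1\in E_x$. If $v$ were critical, we could take $\zeta$ supported at $v$, with $\zeta(v)\ne0$ in the kernel of $\pi^*$. This contradicts \eqref{eq.descent}.

If $\pi$ is a submersion, then $P(g_\pi)$ restricts $\omega$ to $E_x$. By \eqref{eq.relation}, it pulls $(v,\eta)$ back to the pair $(\xi,v)$ with $\eta=\omega(v)-\pi^*\xi$. Every pair in $T^*_xB\times E_x$ arises in this way.

(2) The map $P(g_\pi)$ is surjective on positions and injective on directions, hence epic. By \eqref{eq.descent}, both the position $k(x,\omega_i)$ and the pair $(v_i,\omega_i(v_i)-\pi^*\xi_i)$ depend only on the restriction of $\omega_i$ to $E_x$. So every $k$ as above factors uniquely through $P(g_\pi)$.

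Identify $F$ with $P$ on trivial bundles. There is then a unique $\theta_\pi$ with $\theta_\pi\circ P(g_\pi)=F(g_\pi)$, and it is the identity when $\pi$ is trivial. Any natural transformation as in the statement satisfies this equation, so only naturality remains.

Call a lens $c$ into $\pi$ \emph{good} if it is a lens between trivial bundles followed by $g_\pi$. In that case $\theta_\pi\circ P(c)=F(c)$. So $\theta$ is natural at $\ell$ whenever there is a good $c$ such that $\ell c$ is good and $P(c)$ is epic. Every lens factors as
\[
\pi\xrightarrow{(\id,\varphi,U)}p\xrightarrow{(f,\id,0)}\pi',
\]
and we treat the two factors separately.

For the first, take $c=g_\pi$. Then $\ell c$ is $g_p$ preceded by the lens $\binom EB\to\binom NB$ with backward map $(x,n)\mapsto\varphi(n)$ and potential $U(n)$.

For the second, let $c\colon\binom{E'}B\to p$ be given by the inclusion $N\subseteq B\times E'$. It is $g_p$ preceded by the lens with backward map $(x,n)\mapsto q(n)$. The composite $\ell c$ is $g_{\pi'}$ preceded by the lens with forward map $f$ and backward map $(x,v')\mapsto v'$. Finally, $P(c)$ restricts $\omega$ to $E'_{fx}$, and it pulls $(n,\eta)$ back to $(\xi,qn)$ with $\eta=q^*\omega-p^*\xi$. So it is surjective on positions and injective on directions, hence epic.
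\end{proof}

\subsection{Dynamics with manifold parameters}

We recall two notions from \cite[\S4.3]{Spi26}. A map $p\to p'$ in the category $\PC$ of polynomial coalgebras is a state set $S$ with a map $S\yon^S\otimes p\to p'$. Given a symmetric monoidal groupoid $\mathcal Q$ and a strong symmetric monoidal functor $J\colon\mathcal Q\to\Mfd$, an \emph{integrator} is a strong symmetric monoidal functor $Q\mapsto S_Q$ to sets and bijections, together with a monoidal natural transformation $S_Q\yon^{S_Q}\to\ct(JQ)$.

Let $\mathrm{Para}_{\mathcal Q}(\SLens^\rr)$ have the submersions as objects. Its maps $\pi\to\pi'$ are pairs of a parameter $Q\in\mathcal Q$ and a lens $\ell\colon\id_{JQ}\boxtimes\pi\to\pi'$.

The main example of $\mathcal Q$ consists of triples $(Q,\nabla,\sharp)$, where $Q$ is a manifold, $\nabla$ is a geodesically complete linear connection, and $\sharp\colon T^*Q\to TQ$ is a smooth vector bundle map. Its morphisms are the diffeomorphisms preserving $\nabla$ and $\sharp$, and its tensor product is the product of manifolds.

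\begin{corollary}\label{cor.dynamics}
Every integrator induces a normal lax symmetric monoidal functor
\[
\mathrm{Para}_{\mathcal Q}(\SLens^\rr)\to\PC,\qquad\pi\mapsto P(\pi).
\]
For the triples $(Q,\nabla,\sharp)$ there are integrators whose functors extend the configuration and phase dynamics of \cite{Spi26}.
\end{corollary}

\begin{proof}
We have $P(\id_{JQ})=\ct(JQ)$. Send $(Q,\ell)$ to the composite
\[
S_Q\yon^{S_Q}\otimes P(\pi)\to P(\id_{JQ})\otimes P(\pi)\to P(\id_{JQ}\boxtimes\pi)\xrightarrow{P\ell}P(\pi').
\]
The integrator is a monoidal transformation and $P$ is lax symmetric monoidal. So this assignment preserves identities, composites, and tensor products, up to the canonical bijections of state sets.

The configuration integrator has states $q\in Q$. It reads out $q$ and, on receiving $\xi\in T^*_qQ$, moves to $\exp_q(-\sharp_q\xi)$. The phase integrator has states $(q,\nu)\in T^*Q$. It reads out $\tilde q\coloneqq\exp_q(\sharp_q\nu)$ and, on receiving $\xi\in T^*_{\tilde q}Q$, moves to $(\tilde q,\Pi\nu-\xi)$. Here $\Pi$ is parallel transport along the geodesic $t\mapsto\exp_q(t\,\sharp_q\nu)$, for $0\le t\le1$.

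Both integrators are natural, because the morphisms of $\mathcal Q$ preserve $\sharp$, geodesics, and parallel transport. Both are monoidal, because these are computed factorwise in a product. On a vector space with its flat connection, the updates are $q-\sharp_q\xi$ and $(q+\sharp_q\nu,\ \nu-\xi)$, which are those of \cite[\S6.3]{Spi26}.
\end{proof}

Every manifold admits a complete Riemannian metric \cite{NO61}, and hence a complete connection. So every open energy-driven system of Capucci, Lynch, and Spivak \cite{CLS24} becomes a morphism here, between identity submersions, once a connection on its state manifold is chosen. This removes the restriction to vector-space parameters, as conjectured in \cite[\S1.3]{Spi26}.

\section*{Conclusion}

Lens internalization extends to dependent lenses in every symmetric monoidal closed category with finite limits and intersections. The statement for arbitrary closed categories is false, and it remains false for finitely complete ones whose tensor product preserves equalizers. For manifolds, the initial extension is governed by the single equation \eqref{eq.relation}, and submersions are exactly the interfaces at which every input can be accepted.

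We have not compared the two general constructions beyond the canonical map $\widehat\Theta_z\Rightarrow F$ of Theorem~\ref{thm.universal}. It would be useful to know for which interfaces this map is invertible.

\end{document}
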